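\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand\themainthm{\Alph{mainthm}}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defi}{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator\ubd{{\sf unbounded}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\acc}{acc}

\newcommand\s{\subseteq}
\newcommand\br{\blacktriangleright}
\newcommand\bd{\textup{bd}}
\newcommand\fin[1]{{}^{<\omega}#1}
\newcommand\ext[2]{#1{}^\smallfrown\langle#2\rangle}

\title[Ulam-type decompositions by composition]{Ulam-type decompositions by composition:\\ A short proof of a theorem of Inamdar and Rinot}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2010]{Primary 03E02; Secondary 03E05, 03E55}

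\begin{document}
\begin{abstract}
Inamdar and Rinot proved that a regular uncountable cardinal $\kappa$ carries a nontrivial $C$-sequence
iff there is a single list of $\kappa$ many partitions of $\kappa$ such that each positive set of each $\kappa$-complete ideal containing the bounded sets
is cut into $\kappa$ many positive pieces by a partition on the list.
Their proof rests on walks on ordinals and on Todor\v{c}evi\'c's oscillation theorem.
We give a short proof that needs nothing beyond Fodor's lemma.
The partitions are obtained by closing a family of regressive maps under composition.
\end{abstract}
\maketitle

\section{Introduction}
We fix a regular uncountable cardinal $\kappa$ once and for all.
The bounded subsets of $\kappa$ form the ideal $J^{\bd}[\kappa]$,
and $\mathcal J^\kappa_\kappa$ is the family of all $\kappa$-complete ideals $J$ over $\kappa$ with $J\supseteq J^{\bd}[\kappa]$.
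The remaining notation is explained in Subsection~\ref{notation}.

For $\kappa$ a successor, Ulam \cite{Ulam} used his matrix to split any positive set of any $J\in\mathcal J^\kappa_\kappa$ into $\kappa$ many positive sets.
The splitting is always done by a row of the matrix, so the candidates can be listed before the ideal is known.
Hajnal \cite{Hajnal} found such a list at every inaccessible having a stationary subset that reflects at no regular cardinal.
Inamdar and Rinot \cite{IR2} then determined exactly when a list of length $\kappa$ exists.
Their answer involves the next two definitions.

\begin{defi}[\cite{IR1}] Let $c:[\kappa]^2\rightarrow\kappa$ be \emph{upper-regressive}, meaning that $c(\eta,\beta)<\beta$ whenever $\eta<\beta<\kappa$,
and let $J$ be an ideal over $\kappa$.
\begin{itemize}
\item $c$ witnesses $\ubd(J,\kappa)$ iff each $B\in J^+$ admits an $\eta<\kappa$ for which $c[\{\eta\}\circledast B]$ is cofinal in $\kappa$;
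\item $c$ witnesses $\ubd^+(J,\kappa)$ iff each $B\in J^+$ admits an $\eta<\kappa$ for which the following set is cofinal in $\kappa$:
$$\{\tau<\kappa\mid \{\beta\in B\setminus(\eta+1)\mid c(\eta,\beta)=\tau\}\in J^+\};$$
\item $c$ witnesses $\ubd^+(\mathcal J^\kappa_\kappa,\kappa)$ iff it witnesses $\ubd^+(I,\kappa)$ for all $I\in\mathcal J^\kappa_\kappa$.
\end{itemize}
Each of these principles \emph{holds} iff it has an upper-regressive witness.
\end{defi}

\begin{defi}[{\cite[Definition~6.3.1]{TodWalks}}] A $C$-sequence $\langle C_\beta\mid\beta<\kappa\rangle$ is \emph{trivial}
iff there is a club $D\s\kappa$ such that for every $\alpha<\kappa$, some $\beta\in[\alpha,\kappa)$ satisfies $D\cap\alpha\s C_\beta$.
\end{defi}

Our purpose is to give a short and self-contained proof of the following.

\begin{mainthm}[Inamdar--Rinot]\label{thma} The following are equivalent:
\begin{enumerate}[(1)]
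\item $\ubd^+(J^{\bd}[\kappa],\kappa)$;
\item $\ubd^+(\mathcal J^\kappa_\kappa,\kappa)$;
\item there is a nontrivial $C$-sequence over $\kappa$;
\item $\ubd(J^{\bd}[\kappa],\kappa)$.
\end{enumerate}
\end{mainthm}

The equivalence of Clauses (1)--(3) is the first main theorem of \cite{IR2}, and Clause~(4) is added in \cite[Corollary~3.18]{IR2}.
By \cite[Lemma~2.12]{LHR}, Clause~(3) holds unless $\kappa$ is both greatly Mahlo and weakly compact in $L$.

The implications $(2)\implies(1)\implies(4)$ are immediate, and $(3)\iff(4)$ is elementary.
The difficulty is to get from many \emph{nonempty} colour classes, as in (4), to many \emph{positive} ones. This was left open in \cite{IR1}.
The solution in \cite{IR2} first recasts nontriviality in a stronger form (Lemma~3.13 there).
It then invokes Todor\v{c}evi\'c's oscillation theorem \cite[Theorem~8.1.11]{TodWalks} to get a witness $o$ to $\kappa\nrightarrow[\kappa]^2_\omega$,
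and establishes a further property of such witnesses (Lemma~3.14).
A pair $(\eta,\beta)$ is coloured by the ordinal reached after $o(\eta,\beta)+1$ steps of the walk from $\beta$ to $\eta$,
and an analysis of these walks yields Clause~(1) (Theorem~3.15).
Finally, a recursion of length $\kappa$ leads from (1) to (2) (Theorem~4.1).

We replace this chain by a direct passage from (4) to (2), which uses no $C$-sequences, walks or strong colourings.
By a \emph{row} of a colouring $c$ we mean one of the maps $\beta\mapsto c(\eta,\beta)$.

\begin{mainthm}\label{thmb} If $c$ witnesses $\ubd(J^{\bd}[\kappa],\kappa)$,
then listing the finite compositions of the rows of $c$ produces a witness to $\ubd^+(\mathcal J^\kappa_\kappa,\kappa)$.
\end{mainthm}

The reason is a covering property that makes no mention of ideals (Lemma~\ref{covering}).
If we discard boundedly many fibres of each composition, then fewer than $\kappa$ of the surviving fibres still cover a final segment of $\kappa$.
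These fibres do the job of a column of an Ulam matrix, and Ulam's counting argument then handles all ideals at once.
To prove the covering property, we start from an ordinal $\beta\ge\delta$ and look at the least ordinal $\ge\delta$ that can be reached from it by rows of index below $\delta$.

This minimization has well-known ancestors. It is a pointwise analogue of the least function of a saturated ideal, as in Solovay's \cite{Solovay}.
When $c(\eta,\beta)=\min(C_\beta\setminus\eta)$, iterating a single row gives Todor\v{c}evi\'c's walk \cite{TodActa},
and our least ordinal plays the part that the ordinal $\eth_{\delta,\beta}$ of the walk plays in \cite[Theorem~3.15]{IR2}, which is the closest argument known to us.
The sequel \cite{IR3} studies indecomposable ideals, again by means of walks, with a `last' function in place of the least function.\footnote{Our description of \cite{IR3} is based on its abstract.}
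What is gained here comes from taking \emph{all} compositions.
There are only $\kappa$ many, so no strong colouring is needed to guess the right one.
They are also closed under applying one more row, so minimality takes the place of the analysis of walks.

The colouring of \cite[Theorem~3.15]{IR2} has the additional feature that $\eta$ may be found inside $B$.
That feature is not part of Theorem~\ref{thma}, and we do not claim it for our colouring.

\subsection{Organization of this paper}
Section~\ref{compositions} contains the covering lemma and the proof of Theorem~\ref{thmb}.
Section~\ref{csequences} supplies the equivalence $(3)\iff(4)$ and concludes the proof of Theorem~\ref{thma}.

\subsection{Notation and conventions}\label{notation}
For an ideal $J$ over $\kappa$, put $J^+:=\mathcal P(\kappa)\setminus J$.
We view $[\kappa]^2$ as the set of pairs $(\eta,\beta)$ with $\eta<\beta<\kappa$,
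and write $c[\{\eta\}\circledast B]$ for $\{c(\eta,\beta)\mid \beta\in B\setminus(\eta+1)\}$.
The set of nonzero limit ordinals below $\kappa$ is $\acc(\kappa)$,
and the set of finite sequences of ordinals below $\delta$ is $\fin\delta$.
A \emph{$C$-sequence over $\kappa$} is a sequence $\langle C_\beta\mid\beta<\kappa\rangle$ in which each $C_\beta$ is a closed subset of $\beta$
with $C_\beta\setminus\eta\neq\emptyset$ for all $\eta<\beta$.
Since $\kappa$ is regular, a subset of $\kappa$ is cofinal iff it has size $\kappa$ iff it has order-type $\kappa$.

Two textbook facts are used.
The closure points of a map from a regular uncountable cardinal to itself form a club,
and a regressive map on $\acc(\kappa)$ is constant on a cofinal set (Fodor's lemma).

\section{Compositions}\label{compositions}
In this section, $c:[\kappa]^2\rightarrow\kappa$ is an upper-regressive witness to $\ubd(J^{\bd}[\kappa],\kappa)$.

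\begin{defn} For $t\in\fin\kappa$, define $c_t:\kappa\rightarrow\kappa$ by recursion on the length of $t$.
Let $c_\emptyset$ be the identity, and let
$$c_{\ext t\eta}(\beta):=\begin{cases}
c(\eta,c_t(\beta)),&\text{if }\eta<c_t(\beta);\\
0,&\text{otherwise}.
\end{cases}$$
\end{defn}
As $c$ is upper-regressive, $c_t(\beta)<\beta$ whenever $t\neq\emptyset$ and $\beta>0$.

\begin{lemma}[covering]\label{covering} For every $g:\fin\kappa\rightarrow\kappa$, there is a $\delta<\kappa$ such that
every $\beta\in[\delta,\kappa)$ satisfies $g(t)\le c_t(\beta)<\delta$ for some $t\in\fin\delta$.
\end{lemma}
\begin{proof} Otherwise, for each $\delta\in\acc(\kappa)$ we may pick $\beta_\delta\in[\delta,\kappa)$ such that, for all $t\in\fin\delta$,
\begin{equation}\tag{$\star$}\label{star}
c_t(\beta_\delta)<\delta\implies c_t(\beta_\delta)<g(t).
\end{equation}
Since $c_\emptyset(\beta_\delta)\ge\delta$, we may define
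$$\gamma_\delta:=\min(\{c_t(\beta_\delta)\mid t\in\fin\delta\}\setminus\delta),$$
and choose $t_\delta\in\fin\delta$ attaining this minimum.
Each $t_\delta$ lies in $\fin\epsilon$ for some $\epsilon<\delta$, and $|\fin\epsilon|<\kappa$.
So Fodor's lemma provides a cofinal $S\s\acc(\kappa)$ and a sequence $t$ with $t_\delta=t$ for all $\delta\in S$.
The set $\Gamma:=\{\gamma_\delta\mid\delta\in S\}$ is cofinal in $\kappa$.

Let $\eta<\kappa$. For every $\delta\in S$ above $\eta$, we have $\ext t\eta\in\fin\delta$ and
$$c_{\ext t\eta}(\beta_\delta)=c(\eta,\gamma_\delta)<\gamma_\delta.$$
By the minimality of $\gamma_\delta$, it follows that $c(\eta,\gamma_\delta)<\delta$, and then \eqref{star} gives
$$c(\eta,\gamma_\delta)<g(\ext t\eta).$$
This bound does not depend on $\delta$, and fewer than $\kappa$ elements of $S$ are $\le\eta$.
Hence $c[\{\eta\}\circledast\Gamma]$ is bounded in $\kappa$. As $\eta$ was arbitrary, this contradicts our assumption on $c$.
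\end{proof}

Here is the precise form of Theorem~\ref{thmb}.

\begin{thm}\label{pump} Let $\pi:\kappa\rightarrow\fin\kappa\setminus\{\emptyset\}$ be a bijection.
Then $d(\xi,\beta):=c_{\pi(\xi)}(\beta)$ defines an upper-regressive witness $d:[\kappa]^2\rightarrow\kappa$ to $\ubd^+(\mathcal J^\kappa_\kappa,\kappa)$.
\end{thm}
\begin{proof} Each $\pi(\xi)$ is nonempty, so $d$ is upper-regressive.
Let $J\in\mathcal J^\kappa_\kappa$ and $B\in J^+$, and write $B^{t,\tau}:=\{\beta\in B\mid c_t(\beta)=\tau\}$.

Suppose that for every $t\in\fin\kappa$, there is a $g(t)<\kappa$ such that $B^{t,\tau}\in J$ for all $\tau\ge g(t)$.
For $\delta$ as given by Lemma~\ref{covering},
$$B\s\delta\cup\bigcup\{B^{t,\tau}\mid t\in\fin\delta,\ g(t)\le\tau<\delta\}.$$
The right-hand side is a union of fewer than $\kappa$ members of $J$, so that $B\in J$, which is false.

Thus, for some $t$, there are cofinally many $\tau<\kappa$ with $B^{t,\tau}\in J^+$.
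This $t$ is nonempty, because $B^{\emptyset,\tau}\s\{\tau\}$. Put $\xi:=\pi^{-1}(t)$.
Since $J$ contains the bounded sets, for each of these $\tau$ we get
\[\{\beta\in B\setminus(\xi+1)\mid d(\xi,\beta)=\tau\}=B^{t,\tau}\setminus(\xi+1)\in J^+.\qedhere\]
\end{proof}

\section{Nontrivial $C$-sequences}\label{csequences}
The two lemmas of this section are not new.
They amount to \cite[Lemma~3.4]{IR1}, which is phrased in terms of strongly amenable $C$-sequences.
To keep the paper self-contained, we prove them directly from the definition of nontriviality.

\begin{lemma}\label{tocolouring} If $\vec C=\langle C_\beta\mid\beta<\kappa\rangle$ is a nontrivial $C$-sequence,
then $c(\eta,\beta):=\min(C_\beta\setminus\eta)$ defines a witness to $\ubd(J^{\bd}[\kappa],\kappa)$.
\end{lemma}
\begin{proof} The colouring $c$ is upper-regressive. If it is not a witness, then there are a cofinal $B\s\kappa$ and a map $g:\kappa\rightarrow\kappa$
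with $c[\{\eta\}\circledast B]\s g(\eta)$ for all $\eta<\kappa$.
Consider the club $D:=\{\delta\in\acc(\kappa)\mid g[\delta]\s\delta\}$.
If $\beta\in B$ and $\delta\in D\cap\beta$, then $\min(C_\beta\setminus\eta)<\delta$ for all $\eta<\delta$, so $\delta$ belongs to the closed set $C_\beta$.
Thus $D\cap\beta\s C_\beta$ for all $\beta$ in the cofinal set $B$, and $\vec C$ is trivial.
\end{proof}

\begin{remark} This colouring need not witness $\ubd^+(J^{\bd}[\kappa],\kappa)$.
If $C_{\alpha+1}=\{\alpha\}$ for all $\alpha$, then each of its rows is injective on the successor ordinals in its domain.
So the passage to compositions in Theorem~\ref{pump} cannot be omitted.
\end{remark}

\begin{lemma}\label{tosequence} If $\ubd(J^{\bd}[\kappa],\kappa)$ holds, then there is a nontrivial $C$-sequence over $\kappa$.
\end{lemma}
\begin{proof} Given an upper-regressive witness $c$, define $\vec C=\langle C_\beta\mid\beta<\kappa\rangle$ by cases.

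$\br$ If $\beta$ is a regular uncountable cardinal, let $C_\beta$ be the club of all $\delta<\beta$ such that $c(\eta,\beta)<\delta$ for every $\eta<\delta$.

$\br$ If $\beta\in\acc(\kappa)$ and $\cf(\beta)<\beta$, let $C_\beta$ be a club in $\beta$ of order-type $\cf(\beta)$ with $\min(C_\beta)\ge\cf(\beta)$.

$\br$ Let $C_0:=\emptyset$, $C_\omega:=\omega$, and $C_{\alpha+1}:=\{\alpha\}$ for all $\alpha<\kappa$.

Observe that a nonempty $C_\beta$ can have $\otp(C_\beta)>\max\{\omega,\min(C_\beta)\}$ only in the first case.

Assume that $\vec C$ is trivial. Fix a club $D\s\kappa$ and ordinals $\beta_\alpha\in[\alpha,\kappa)$ with $D\cap\alpha\s C_{\beta_\alpha}$ for all $\alpha<\kappa$.
Choose $\epsilon<\kappa$ with $\otp(D\cap\epsilon)>\max\{\omega,\min(D)\}$.
By the observation, every element of the cofinal set $B:=\{\beta_\alpha\mid\epsilon\le\alpha<\kappa\}$ falls under the first case.

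Given $\eta<\kappa$, pick $\delta\in D$ above $\max\{\eta,\epsilon\}$.
For every $\alpha\in(\delta,\kappa)$, we have $\delta\in C_{\beta_\alpha}$, and therefore $c(\eta,\beta_\alpha)<\delta$.
This accounts for all but fewer than $\kappa$ elements of $B$, so $c[\{\eta\}\circledast B]$ is bounded in $\kappa$.
As $\eta$ was arbitrary, $c$ is not a witness, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
$(2)\implies(1)$: Since $\kappa$ is regular, $J^{\bd}[\kappa]\in\mathcal J^\kappa_\kappa$.

$(1)\implies(4)$: The same colouring works, since positive sets are nonempty.

$(4)\implies(2)$: This is Theorem~\ref{pump}.

$(3)\iff(4)$: Combine Lemmas \ref{tocolouring} and \ref{tosequence}.
\end{proof}

\end{document}
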